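# Travelling waves of a degenerate tumour-invasion model: a short proof by a mass coordinate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colson, Sánchez-Garduño, Byrne, Maini and Lorenzi proved two theorems on travelling waves of $N_t=((1-M)N_x)_x+N(1-N)$, $M_t=-\kappa MN$. The second was conditional on a conjecture. We give one short, elementary and unconditional proof of both. We take the tumour mass ahead of a point as the independent variable. This makes $M$ explicit and leaves one scalar equation, which obeys the maximum principle.

## 1. The theorem

Let $\kappa>0$, $m\in[0,1]$ and $c>0$. As in [1, Definition 2.1], a *wave* of speed $c$ is a pair $N,M\in C(\mathbb R,[0,1])$ of functions of $\xi=x-ct$, with $(1-M)N'\in L^2(\mathbb R)$, that solves

$$\big((1-M)N'\big)'+cN'+N(1-N)=0,\qquad cM'=\kappa MN \tag{1}$$

weakly and satisfies

$$(N,M)(-\infty)=(1,0),\qquad (N,M)(+\infty)=(0,m). \tag{2}$$

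The second equation makes $M$ a $C^1$ function, so $(1-M)N'=((1-M)N)'+M'N$ is a well-defined distribution. The definition does not assume monotonicity, and it allows sharp fronts.

**Theorem.**

**(a)** *For each $\kappa$, $m$ and $c$ there is at most one wave, up to translation. Every wave is smooth and has $N'<0$ on $\mathbb R$. It has $M'>0$ on $\mathbb R$ if $m>0$, and $M\equiv0$ if $m=0$.*

**(b)** *If $m=1$, there is a wave for every $c>0$.*

**(c)** *If $m<1$, there is a number $c^*>0$ such that a wave exists if and only if $c\ge c^*$. This minimal speed is nonincreasing in $m$ and nondecreasing in $\kappa$. With $m_\kappa=2/(2+\kappa)$,*

$$\begin{aligned}
&c^*=2\sqrt{1-m} &&\text{if } 0\le m\le m_\kappa,\\
&2\sqrt{1-m}\le c^*\le 2\sqrt{1-m_\kappa} &&\text{if } m_\kappa<m<1.
\end{aligned}\tag{3}$$

### Previous results

The first main theorem of Colson et al. [1, §3.4] gives existence, uniqueness and monotonicity for $m=1$. Their second [1, §3.5] treats $m<1$ and gives (3) with the smaller number $1/(1+\kappa)$ in place of $m_\kappa$. It assumes their Conjecture 1, which in terms of waves says that a unique wave exists whenever $0<m\le1/(1+\kappa)$ and $c\ge2\sqrt{1-m}$. Without the conjecture, they obtain existence for $c\ge2$ and nonexistence for $c<2\sqrt{1-m}$.

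Their proof adapts the method that Gallay and Mascia [2] developed for a related model. It desingularises (1) and shoots in a three-dimensional phase space, using expansions on a two-dimensional unstable manifold. It then analyses a two-dimensional centre manifold for $m=1$ and a stable foliation for $m<1$. This takes more than a dozen lemmas, with several proofs referred to [2].

I know of no other proof of these theorems and no proof of the conjecture. In related work, Crossley, Falcó and Baker [3] study variational lower bounds for the speed in systems of this type. Cao, Griette, Li and Wang [4] use a Schauder fixed-point argument to construct sufficiently fast waves in a three-component model.

### What is new

The main contribution is the proof. It reduces all cases $m\in[0,1]$ to the scalar problem (4) below. Its only tools are calculus, the basic existence, uniqueness and continuous dependence theorems for ODEs, and the Arzelà–Ascoli theorem. It uses no invariant manifolds, no linearisation, no result of [1] or [2], and no Fisher–KPP theory.

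The proof also gives more than [1]:

- It establishes the conjectured existence statement, so the second theorem of [1] becomes unconditional.
- It shows that $c^*$ is monotone in $\kappa$.
- It gives $c^*=2\sqrt{1-m}$ on a larger range than conjectured. This disproves the further hypothesis in [1, §3.5] that $c^*>2\sqrt{1-m}$ for all $m>1/(1+\kappa)$. I do not claim that $m_\kappa$ is optimal.

The ingredients are classical. Mass coordinates are familiar from the porous medium equation (see, for example, [5]). Lemma 1 is the usual maximum-point argument, and Lemma 2 uses the simplest case of Ważewski's connectedness argument [6].

### The idea

For a wave, put

$$s=\frac1c\int_\xi^\infty N,\qquad q=\frac1c\int_\xi^\infty N(1-N).$$

The second equation of (1) integrates to $M=me^{-\kappa s}$. The first becomes

$$Lq:=-a(s)\,q''+\frac{q}{1-q'}=1,\qquad q(0+)=0,\quad q(\infty)=1, \tag{4}$$

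where

$$a(s)=\frac{1-me^{-\kappa s}}{c^2},\qquad N=1-q'(s).$$

We show that (4) has exactly one solution for every choice of the parameters (§2). This solution gives a wave exactly when $q'(0+)=1$ (§3). That condition is automatic for $m=1$, and we study it by comparison for $m<1$ (§4).

## 2. The scalar problem

Call $q\in C^2(0,\infty)$ a *profile* if it satisfies (4) and $0<q'<1$. Every profile has $q(s)\le s$. With $u=1-q'$, the equation $Lq=1$ is the planar system

$$q'=1-u,\qquad a(s)\,u'=1-\frac qu, \tag{5}$$

which is smooth for $s>0$, $u>0$.

**Lemma 1 (comparison).** *Let $q$ be a profile and $\delta\ge0$. Suppose that $p\in C^2(0,\infty)$ satisfies $0<p'<1$, $p(0+)=0$, $p(\infty)\le1$ and $Lp\le1+\delta$. Then $p\le q+\delta$.*

*Proof.* Otherwise $p-q$ attains a maximum greater than $\delta$ at an interior point. There $p'=q'$ and $p''\le q''$, so

$$\delta\ge Lp-Lq\ge\frac{p-q}{1-q'}>\delta,$$

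a contradiction. ∎

**Lemma 2 (existence).** *There is exactly one profile. It satisfies $0<q<u<1$, $0<au'<1$ and $u(\infty)=1$.*

*Proof.* Uniqueness is Lemma 1 with $\delta=0$.

For existence, consider (5) in the triangle $T=\{0<q<u<1\}$, where both $q$ and $u$ increase. The vertex $(1,1)$ is a constant solution, so no other solution reaches it. Away from this vertex, $u'>0$ on the side $u=1$, and $(u-q)'<0$ on the side $u=q>0$. A solution that meets either side therefore crosses it transversally, leaving $\overline T$.

Fix $\varepsilon\in(0,1)$. For $\alpha\in[\varepsilon,1]$, solve (5) forward from $s=\varepsilon$ with $(q,u)=(\varepsilon,\alpha)$. Consider the set of $\alpha$ whose solution first exits through $u=1$, and the set whose solution first exits through $u=q$. By transversality and continuous dependence, these disjoint sets are open in $[\varepsilon,1]$. They contain $1$ and $\varepsilon$ respectively. By connectedness some $\alpha$ lies in neither, and its solution stays in $T$ for all $s\ge\varepsilon$.

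This solution has $0<q'<1$, $0<u'<1/a$ and $q\le s$. Since $u$ increases,

$$u(s)>q(s)=\varepsilon+\int_\varepsilon^s(1-u)\ge s\,(1-u(s)),$$

so $u(s)>s/(1+s)$. By Arzelà–Ascoli, along a sequence $\varepsilon\to0$ these solutions converge locally uniformly on $(0,\infty)$ to a solution of (5) with

$$0\le q\le u\le1,\qquad q\le s,\qquad u\ge\frac{s}{1+s}.$$

In particular $q(0+)=0$ and $u(\infty)=1$. The limit is not the constant $(1,1)$, and it cannot meet either side, because it would then leave $\overline T$. Hence $q<u<1$, which gives $q'>0$, $q>0$ and $0<au'<1$. Finally $q(\infty)=1$, since otherwise $u'\to c^2(1-q(\infty))>0$ and $u$ would be unbounded. ∎

From now on $q$ denotes the profile and $u=1-q'$. Since $u$ increases, the limit

$$u(0+)=1-\lim_{s\downarrow0}\frac{q(s)}s\ \ge 0 \tag{6}$$

exists.

**Lemma 3 (the leading edge).** *We have $u(0+)=0$ if and only if $\int_0^1 ds/u=\infty$. If $m=1$, both conditions hold.*

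*Proof.* If $u(0+)>0$, the integral is finite.

If $m<1$ and $u(0+)=0$, then $u'<1/a\le1/a(0)$ gives

$$u(s)\le \frac{s}{a(0)}, \tag{7}$$

so the integral diverges.

If $m=1$, then $a(s)\le\kappa s/c^2$. Divide the equation $1=q/u+au'$ by $s$ and use $q\le s$ to get

$$\frac1s\le\frac1u+\frac{\kappa}{c^2}\,u'.$$

Since $\int_0^1u'\le1$, the integral of $1/u$ diverges. ∎

## 3. Waves and profiles

**Lemma 4.** *A wave exists if and only if $u(0+)=0$. In that case the waves are exactly the translates of the pair defined by*

$$\xi=-c\int_1^s\frac{d\sigma}{u(\sigma)},\qquad N=u(s),\qquad M=me^{-\kappa s}\qquad(0<s<\infty). \tag{8}$$

*Proof.* Introducing $Q=N+(1-M)N'/c$, we write (1) as

$$(1-M)N'=c(Q-N),\qquad cQ'=-N(1-N),\qquad cM'=\kappa MN. \tag{9}$$

Where $N>0$, a change of variable with $ds/d\xi=-N/c$ turns (9) into the equivalent system

$$\frac{1-M}{c^2}\frac{dN}{ds}=1-\frac QN,\qquad \frac{dQ}{ds}=1-N,\qquad \frac{dM}{ds}=-\kappa M. \tag{10}$$

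With $M=me^{-\kappa s}$, this is (5) for the pair $(Q,N)$.

*From the profile to a wave.* Suppose $u(0+)=0$. By Lemma 3 and $0<u<1$, the map $s\mapsto\xi$ in (8) is a decreasing diffeomorphism of $(0,\infty)$ onto $\mathbb R$. Thus (8), with $Q=q(s)$, defines a smooth solution of (9) with the limits (2). Since $u'>0$, we have $N'<0$ and $N'\in L^1$. The function $(1-M)N'=c(Q-N)$ is then integrable and bounded, so it lies in $L^2$.

*From a wave to the profile.* Let $(N,M)$ be any wave. Then (9) holds in distributions. Its second equation shows that $Q$ is $C^1$ and nonincreasing. Since $Q-N\in L^2$, it follows that $Q(-\infty)=1$ and $Q(+\infty)=0$.

The function $M$ is nondecreasing, so $\{M<1\}=(-\infty,b)$ for some $b\le+\infty$. If $b$ is finite, then $M=1=m$ on $[b,\infty)$, and (9) gives $N=0$ and $Q=Q(+\infty)=0$ there. In either case,

$$(N,Q,M)\to(0,0,m)\quad\text{as }\xi\uparrow b. \tag{11}$$

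On $(-\infty,b)$ the system (9) is nonsingular, so $N$ is $C^1$ there. Moreover $0<N<1$ on this interval. Indeed, at a point where $N\in\{0,1\}$ we would have $N'=0$, hence $Q=N$. By ODE uniqueness $(N,Q)$ would be constant on $(-\infty,b)$, contradicting $N(-\infty)=1$ and (11).

Since $N(1-N)=-cQ'$ is integrable and $N(+\infty)=0$, the function $N$ is integrable near $+\infty$. As $N(-\infty)=1$, the formula $s=\frac1c\int_\xi^bN$ defines a decreasing diffeomorphism of $(-\infty,b)$ onto $(0,\infty)$.

By (10) and (11), $M=me^{-\kappa s}$, and $Q$ is a profile as a function of $s$. Lemma 2 gives $Q=q(s)$ and $N=u(s)$, and (11) gives $u(0+)=0$. Finally $d\xi/ds=-c/u$, so $\xi$ agrees with (8) up to an additive constant. In particular $b=+\infty$ by Lemma 3, and the wave is a translate of (8). ∎

## 4. Proof of the theorem

Part (a) follows from Lemma 4 and $u'>0$. Part (b) follows from Lemmas 3 and 4.

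For (c), let $m<1$. By Lemma 4 and (6), a wave exists exactly when $q(s)/s\to1$ as $s\downarrow0$. Since $q\le s$, Lemma 1 gives the following test.

> If some $p$ satisfies the hypotheses of Lemma 1 with $\delta=0$, and $p'(0+)=1$, then a wave exists.

**Step 1: monotonicity.** Suppose a wave exists for some parameters, and let $p$ be the corresponding profile. Increasing $c$, increasing $m$ or decreasing $\kappa$ can only decrease $a$. Since $p''<0$, this can only decrease $Lp$. By the test, a wave exists for the new parameters too.

**Step 2: existence.** Let $m\le m_\kappa$, which means $m\kappa\le2(1-m)$, and let $c=2\sqrt{1-m}$. Then

$$4a(s)=\frac{1-me^{-\kappa s}}{1-m}\le1+\frac{m\kappa}{1-m}\,s\le1+2s\le e^{2s}.$$

The function $p(s)=\frac12(1-e^{-2s})$ therefore satisfies

$$Lp=2a(s)e^{-2s}+\tfrac12\le1,$$

and the test gives a wave. For $m>m_\kappa$, Step 1 then gives a wave of speed $2\sqrt{1-m_\kappa}$.

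**Step 3: the lower bound.** Suppose a wave exists, and put $\ell=\limsup_{s\downarrow0}u(s)/s$. This is finite by (7). Since $q(s)/s\to1$ and $u>q$, we have $\ell\ge1$ and $\liminf_{s\downarrow0}q/u=1/\ell$. The mean value theorem and (5) give

$$\ell\le\limsup_{s\downarrow0}u'(s)=\frac{1-1/\ell}{a(0)}.$$

Hence

$$\frac{1-m}{c^2}=a(0)\le\frac1\ell\Big(1-\frac1\ell\Big)\le\frac14,$$

that is, $c\ge2\sqrt{1-m}$.

**Step 4: the minimal speed is attained.** Let $c^*$ be the infimum of the speeds of waves. By Steps 2 and 3, it is positive and satisfies (3). By Step 1, it has the stated monotonicity in $m$ and $\kappa$, and there is a wave for every $c>c^*$.

Let $a,q,u$ correspond to a speed $c>c^*$, and let $a_*,L_*,q_*$ correspond to $c^*$. Put $\delta=(c/c^*)^2-1$. Then $a_*=(1+\delta)a$, so

$$L_*q=1+\delta\,au'\le1+\delta.$$

Lemma 1 and (7) give

$$s\ge q_*(s)\ge q(s)-\delta\ge s-\frac{c^2s^2}{2(1-m)}-\delta.$$

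Let $c\downarrow c^*$ with $s$ fixed, so that $\delta\to0$. The resulting inequality shows that $q_*(s)/s\to1$ as $s\downarrow0$. Hence there is a wave of speed $c^*$. ∎

## References

[1] C. Colson, F. Sánchez-Garduño, H. M. Byrne, P. K. Maini and T. Lorenzi, *Travelling-wave analysis of a model of tumour invasion with degenerate, cross-dependent diffusion*, Proc. R. Soc. A **477** (2021), 20210593. Numbering refers to arXiv:2107.11106.

[2] Th. Gallay and C. Mascia, *Propagation fronts in a simplified model of tumor growth with degenerate cross-dependent self-diffusivity*, Nonlinear Anal. Real World Appl. **63** (2022), 103387; arXiv:2103.07775.

[3] R. M. Crossley, C. Falcó and R. E. Baker, *An optimal control approach to nonlinear wave speed selection in reaction–diffusion equations*, arXiv:2603.17601 (2026).

[4] X. Cao, Q. Griette, X. Li and Y. Wang, *Propagation dynamics of an acid-mediated invasion model with degenerate tumor diffusion*, arXiv:2607.13944 (2026).

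[5] M. E. Gurtin, R. C. MacCamy and E. A. Socolovsky, *A coordinate transformation for the porous media equation that renders the free boundary stationary*, Quart. Appl. Math. **42** (1984), 345–357.

[6] T. Ważewski, *Sur un principe topologique de l'examen de l'allure asymptotique des intégrales des équations différentielles ordinaires*, Ann. Soc. Polon. Math. **20** (1947), 279–313.
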